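# A short proof of the coalgebraic characterizations of context-free languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter, Bonsangue and Rutten characterized the context-free languages, and the algebraic power series over any commutative semiring, by three kinds of automata. Their states are polynomials, terms and guarded μ-expressions. We give a self-contained proof of the whole theorem from three elementary lemmas. One cut of a derivation tree replaces every grammar normal form, including Greibach's. One uniqueness argument handles all three automata, because the automaton of μ-expressions is itself the term automaton of an infinite system.

## 1. Known proofs and what is new

The original proof [1] uses twenty lemmas and propositions in its Sections 3, 4 and 6. It also quotes Greibach's normal form theorem [5], and it quotes [2] for the link with algebraic series (see also [3]). Wechler [4] had earlier given a closely related characterization of algebraic series.

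Shorter arguments are known for the separate parts. The shortest complete route I can assemble from the literature has three steps.

1. Remove empty rules and unit rules, and convert the grammar to Greibach normal form. Short conversions are due to Rosenkrantz [6], Ehrenfeucht and Rozenberg [7], and Blum and Koch [8].
2. Show that the behaviour of the automata respects sums and products, by bisimulation up to [3] or by distributive laws [9, 10].
3. Translate between grammars and μ-expressions using the Fischer–Ladner closure and Bekić's theorem, as Das and De do [11, §2], following Ésik and Leiß [12]. That argument concerns least fixed points of languages. One must still give open expressions a fixed-point semantics over a general semiring, and prove that it agrees with the derivative rules.

The theorem proved here is that of [1]. **What is new is the proof**, which makes two simplifications.

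- **One identity replaces step 1.** Cutting a derivation tree at the lowest common ancestor of the first two symbols of its yield gives the required differential equations in closed form (Lemma 2). The grammar is never transformed. For languages it may have empty rules, unit rules and left recursion. The same identity covers the weighted case.
- **The third automaton is an instance of the second.** We treat the closed expressions $\mu x.g$ as the *variables* of an infinite system. A single induction on word length (Lemma 1) then underlies both step 2 and the semantic part of step 3. Open expressions are never given a meaning. We need no Bekić theorem, no renaming of bound variables and no bisimulation.

No result from the literature is assumed, but several ideas are borrowed. Lemma 1 is a standard principle of behavioural differential equations [16]. The series $Q_{u,y}$ below are versions of the left-corner symbols of [13], whose weighted theory is in [14]. For a grammar in Chomsky normal form, Lemma 2 gives essentially the known quadratic Greibach grammar. I have not seen the identity stated for arbitrary grammars. Section 5 uses a form of the Fischer–Ladner closure, and the pruning map of [1].

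The derivative rule for $\mu$ in [1] is circular as printed. We make the evident repair in Section 2, and show in Section 6 that the choice of repair does not matter.

## 2. Definitions and statement

Fix a finite alphabet $A$ and a commutative semiring $K$. A *series* is a function $f:A^*\to K$, with coefficients written $\langle f,w\rangle$. Series are added pointwise, and $\langle fh,w\rangle=\sum_{uv=w}\langle f,u\rangle\langle h,v\rangle$. Over the Boolean semiring $\mathbb B$, series are languages.

Put $o(f)=\langle f,\varepsilon\rangle$ and $\langle\partial_af,w\rangle=\langle f,aw\rangle$. These maps are $K$-linear, and comparing coefficients gives

$$f=o(f)+\sum_{a\in A}a\,\partial_af,\qquad o(fh)=o(f)o(h),\qquad \partial_a(fh)=(\partial_af)h+o(f)\,\partial_ah. \tag{1}$$

An *automaton*, or $K\times(-)^A$-coalgebra, is a set of states $q$, each with an output $o(q)\in K$ and a successor state $\partial_aq$ for every $a\in A$. The *behaviour* $[\![q]\!]$ is the series with

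$$\langle[\![q]\!],a_1\cdots a_n\rangle=o(\partial_{a_n}\cdots\partial_{a_1}q).$$

Thus $[\![-]\!]$ is the only map from states to series that preserves $o$ and commutes with every $\partial_a$. It is the final homomorphism.

### Systems

A *polynomial system* on a set $X$ of variables specifies $o(x)\in K$ and a noncommutative polynomial $\partial_ax\in K\langle X\rangle$, for all $x\in X$ and $a\in A$. It makes $K\langle X\rangle$ an automaton, by $K$-linear extension of

$$o(1)=1,\quad \partial_a1=0,\quad o(x\xi)=o(x)o(\xi),\quad \partial_a(x\xi)=(\partial_ax)\xi+o(x)\,\partial_a\xi\qquad(\xi\in X^*).$$

For $K=\mathbb B$ this is the grammar automaton on $\mathcal P_\omega(X^*)$ of [1].

The set $T(X)$ of *terms* is given by $t::=k\mid a\mid x\mid t+t\mid t\times t$, with $k\in K$, $a\in A$ and $x\in X$. A *term system* on $X$ specifies $o(x)\in K$ and $\partial_ax\in T(X)$. It makes $T(X)$ an automaton by Brzozowski's rules [17]. Here $[a=b]$ is the constant $1$ if $a=b$, and $0$ otherwise.

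| term | $o$ | $\partial_a$ |
|---|---|---|
| $k\in K$ | $k$ | $0$ |
| $b\in A$ | $0$ | $[a=b]$ |
| $t+u$ | $o(t)+o(u)$ | $\partial_at+\partial_au$ |
| $t\times u$ | $o(t)o(u)$ | $(\partial_at\times u)+(o(t)\times\partial_au)$ |

A system is *finite* if $X$ is finite. For a family $s=(s_x)_{x\in X}$ of series, $t(s)$ denotes the value of a term or polynomial $t$ at $s$. Letters and constants stand for themselves.

### μ-expressions

*Expressions* $e$ and *guarded expressions* $g$, over a countably infinite supply of variables, are given by

$$e::=k\mid a\mid x\mid e+e\mid e\times e\mid\mu x.g,\qquad g::=k\mid a\times e\mid g+g.$$

Let $M$ be the set of closed expressions of the form $\mu x.g$. The *unfolding* of $m=\mu x.g\in M$ is $m^\circ=g[m/x]$, where only free occurrences of $x$ are replaced. It is closed and guarded.

In [1] the closed expressions are made an automaton by the table and the rules $o(m)=o(m^\circ)$ and $\partial_am=\partial_a(m^\circ)$. Read literally, these rules are circular. For $m=\mu x.(a\times x)$ they require the syntactic equation $\partial_am=(1\times m)+(0\times\partial_am)$.

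We therefore omit the zero summand at each guard. For guarded expressions put

$$\begin{aligned}
O(k)&=k, & O(b\times e)&=0, & O(g+g')&=O(g)+O(g'),\\
D_ak&=0, & D_a(b\times e)&=[a=b]\times e, & D_a(g+g')&=D_ag+D_ag'.
\end{aligned}$$

These are essentially the operations $O$ and $\Delta$ of [1, §6.2]. The *μ-automaton* is the set of closed expressions, with the table and the rules

$$o(m)=O(m^\circ),\qquad\partial_am=D_a(m^\circ)\qquad(m\in M). \tag{2}$$

### Grammars

A *grammar* is a finite set $X$ of variables with polynomials $p_x\in K\langle V\rangle$ for $x\in X$, where $V=A\sqcup X$. Each word $\rho$ with $\langle p_x,\rho\rangle\ne0$ gives a *rule* $x\to\rho$ of *weight* $\langle p_x,\rho\rangle$. For $K=\mathbb B$ this is an arbitrary context-free grammar.

The grammar is *proper* if no right-hand side is empty or a single variable. A *strong solution* is a family $s$ with $o(s_x)=0$ and $s_x=p_x(s)$ for all $x$. A series is *(constructively) algebraic* if it equals $k+s_x$, where $k\in K$ and $s$ is a strong solution of a proper grammar [15].

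> **Theorem.** For every commutative semiring $K$ and every series $f$, the following are equivalent.
>
> **(A)** $f$ is algebraic.
>
> **(P)** $f$ is the behaviour of a polynomial in a finite polynomial system.
>
> **(T)** $f$ is the behaviour of a term in a finite term system.
>
> **(M)** $f$ is the behaviour of a closed μ-expression.
>
> In (P) and (T), the polynomial or term may be taken to be a variable. For $K=\mathbb B$, the conditions are also equivalent to:
>
> **(C)** $f$ is generated by a context-free grammar.

The assertion about variables is immediate. Given a state $t$, add a new variable with output $o(t)$ and successors $\partial_at$. It has the same behaviour as $t$.

## 3. Behaviour is evaluation

A *solution* of a system is a family $s$ of series with $o(s_x)=o(x)$ and $\partial_as_x=(\partial_ax)(s)$ for all $x$ and $a$.

**Lemma 1.** *Every polynomial or term system, finite or not, has exactly one solution $s$. Moreover $[\![t]\!]=t(s)$ for every state $t$.*

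*Proof.* The conditions on $s$ say that

$$\langle s_x,\varepsilon\rangle=o(x),\qquad\langle s_x,aw\rangle=\langle(\partial_ax)(s),w\rangle.$$

The last coefficient depends only on the coefficients of $s$ at words of length at most $|w|$. So these equations define $s$ uniquely, by recursion on word length.

Next, $o(t(s))=o(t)$ and $\partial_a(t(s))=(\partial_at)(s)$, by induction on $t$. (For polynomials, use induction on monomials and then linearity.) For a variable this is the definition of a solution. Every other defining clause of the automaton is an identity of series, by (1) and linearity. Hence $t\mapsto t(s)$ is the behaviour map. ∎

**Proof of (P) ⇒ (T).** Write each polynomial as a term with the same values. The solution does not change, so by Lemma 1 neither does the behaviour. ∎

**Proof of (T) ⇒ (A).** Let $s$ be the solution of the system. We may assume that $f$ is one of its components. By (1), $s_x=o(x)+r_x$, where

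$$r_x=\sum_{a\in A}a\cdot(\partial_ax)(s).$$

Substitute $o(y)+r_y$ for each $s_y$ on the right and multiply out. This gives $r_x=p_x(r)$ for polynomials $p_x\in K\langle A\sqcup X\rangle$ in which every monomial begins with a letter. They form a proper grammar with strong solution $r$. So every $s_x$ is algebraic. ∎

## 4. Grammars: one cut

Fix a grammar, and assume that **either it is proper or $K=\mathbb B$**.

A *derivation tree* is a finite ordered tree with labels in $V$, whose nodes are of two kinds.

- An *open* node has no children. Its label may be a letter or a variable.
- An *expanded* node carries a rule $z\to\rho$. Its label is $z$, and the labels of its children spell $\rho$. If $\rho=\varepsilon$ it has no children, but it is not open.

A *forest* is a finite sequence of derivation trees. Its *yield* is the word of labels of its open nodes, from left to right. Its *weight* is the product of the weights of the rules at its expanded nodes.

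For $\alpha,\beta\in V^*$, let $W(\alpha,\beta)$ be the total weight of the forests whose roots spell $\alpha$ and whose yield is $\beta$. This sum makes sense in both cases.

- For $K=\mathbb B$ it is a disjunction, and it equals $1$ exactly when $\alpha\Rightarrow^*\beta$.
- For a proper grammar it is finite. Every expanded node has either at least two children or a single child labelled by a letter, so the forest has at most $3|\beta|$ nodes.

For $\alpha\in V^*$ and $u,y\in V$, define series by

$$\langle L_\alpha,w\rangle=W(\alpha,w),\qquad\langle Q_{u,y},w\rangle=W(u,yw)\qquad(w\in A^*).$$

Then $L_\varepsilon=1$, $L_a=a$ and $L_{\alpha\beta}=L_\alpha L_\beta$. Removing the root of a tree gives $L_x=p_x(L)$ for $x\in X$.

If the grammar is proper, then $o(L_x)=0$, so $(L_x)_{x\in X}$ is a strong solution. It is the only one. Indeed, for any strong solution $s$, properness makes $\langle p_x(s),w\rangle$ depend only on coefficients of $s$ at words shorter than $w$.

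**Lemma 2.** *For all $u,y\in V$ and $a\in A$,*

$$\partial_aL_u=Q_{u,a},\qquad
\partial_aQ_{u,y}=\sum_{z\to\alpha v\gamma}\langle p_z,\alpha v\gamma\rangle\,W(\alpha,y)\;Q_{v,a}\,L_\gamma\,Q_{u,z}. \tag{3}$$

*The sum ranges over all rules and all factorizations of their right-hand sides with $\alpha,\gamma\in V^*$ and $v\in V$.*

*Proof.* The first identity holds by definition.

The coefficient of $w$ in $\partial_aQ_{u,y}$ is the total weight of the trees with root $u$ and yield $yaw$. In such a tree, let $\nu$ be the lowest common ancestor of the first two open nodes. Write its rule as $z\to\alpha v\gamma$, where $v$ marks the child whose subtree contains the second open node. The first open node lies in the subtree of an earlier child.

Cutting at $\nu$ therefore leaves four pieces:

1. a forest with roots $\alpha$ and yield $y$;
2. a tree with root $v$ and yield $aw_1$;
3. a forest with roots $\gamma$ and yield $w_2$;
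4. the rest of the tree, with $\nu$ made open, which has root $u$ and yield $zw_3$.

Here $w=w_1w_2w_3$.

Conversely, take a factorized rule and any four such pieces. Expand the first open node of piece 4 by the rule, and attach pieces 1–3 below it. The result has root $u$ and yield $yaw$. Its first two open nodes lie in pieces 1 and 2, so cutting it returns the same data.

The cut is thus a bijection. Since $K$ is commutative, the weight of the tree is the weight of the rule times the weights of the four pieces. Summing over all the data gives the coefficient of $w$ on the right of (3). ∎

**Proof of (A) ⇒ (P) and (C) ⇒ (P).** In either case $f=k+L_x$ for a grammar of the kind fixed above. Take one variable for each $L_u$ and each $Q_{u,y}$, with $u,y\in V$. Give it the constant term of that series as its output. Since each $L_\gamma$ is a product of series $L_u$, the right sides of (3) are polynomials in these variables. We obtain a finite polynomial system whose solution consists of these series. By Lemma 1, $k+L_x$ is the behaviour of a polynomial. ∎

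**Proof of (A) ⇒ (C), for $K=\mathbb B$.** Here $f=k+L_x$, and $L_x$ is the language generated from $x$. If $k=1$, add a new start symbol $x_0$ with rules $x_0\to x\mid\varepsilon$. ∎

*Example.* Take $K=\mathbb N$ and the left-recursive grammar $x\to xx\mid a$. Then (3) gives $\partial_aQ_{x,a}=\partial_aQ_{x,x}=Q_{x,a}Q_{x,x}$, and both constant terms are $1$. So both series are the Catalan series $c$, which satisfies $\partial_ac=c^2$.

## 5. μ-expressions form a term system

A closed expression is a constant, a letter, an element of $M$, or a sum or product of two closed expressions. So **the set of closed expressions is $T(M)$, and the μ-automaton is the automaton of the term system (2) on $M$.**

Call $N\subseteq M$ *saturated* if $m^\circ\in T(N)$ for every $m\in N$. In that case $D_a(m^\circ)\in T(N)$ as well. Hence (2) restricts to a term system on $N$, whose automaton $T(N)$ is a subautomaton of the μ-automaton.

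**Lemma 3.** *If $N$ is saturated, then $([\![m]\!])_{m\in N}$ is the unique family $r$ with $r_m=m^\circ(r)$ for all $m\in N$.*

*Proof.* The expression $m^\circ$ is a sum of constants and products $b\times e$. So for every family $r$, the series $m^\circ(r)$ has constant term $O(m^\circ)$ and derivatives $(D_am^\circ)(r)$. The equations $r_m=m^\circ(r)$ therefore say exactly that $r$ solves the system (2) on $N$. Apply Lemma 1. ∎

**Proof of (M) ⇒ (T).** It suffices to place every closed expression in $T(N)$ for some finite saturated $N$. This is the case of the empty substitution in the following claim.

> Let $e$ be an expression, and let $\sigma$ be a substitution with values in $M$ that is defined on all free variables of $e$. Then there is a finite $N\subseteq M$ such that $e\sigma$ and all $m^\circ$ with $m\in N$ lie in $T(N\cup\operatorname{im}\sigma)$.

We use induction on $e$. For a constant, letter or variable, take $N=\emptyset$. For a sum or product, take the union of the two sets.

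For $e=\mu x.g$, put $m=e\sigma\in M$, and let $\sigma'$ be $\sigma$ updated by $x\mapsto m$. Since the values of $\sigma$ are closed, $m^\circ=g\sigma'$. Take the set given by induction for $(g,\sigma')$ and add $m$ to it. ∎

**Proof of (T) ⇒ (M).** Take a finite term system on $X$ with solution $s$, and regard $X$ as a set of expression variables. We must express each $s_x$. The term

$$g_x=o(x)+\sum_{a\in A}a\times\partial_ax,$$

with the sum bracketed in any way, is guarded. By (1), $s_x=g_x(s)$.

Expand each variable until it repeats. That is, for $x\in X$ and $U\subseteq X$, define

$$E(x,U)=\begin{cases}x&\text{if }x\in U,\\[2pt] \mu x.\;g_x\big[E(y,U\cup\{x\})/y\big]_{y\in X}&\text{if }x\notin U.\end{cases}$$

The recursion ends because $U$ grows. We show that $[\![E(x,\emptyset)]\!]=s_x$.

Let $\pi(e)$ be the result of replacing each outermost subexpression $\mu y.h$ of $e$ by $y$. Call $e$ *faithful* if each of its subexpressions $\mu y.h$, including $e$ itself if it has this form, satisfies $y\in X$ and $\pi(h)=g_y$. Let $N$ be the set of faithful elements of $M$.

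By induction on $|X\setminus U|$, the expression $E(x,U)$ is faithful, its free variables lie in $U$, and $\pi(E(x,U))=x$. In particular $E(x,\emptyset)\in N$.

Now let $m=\mu x.g\in N$. Since $\pi(m)=x$, we have $\pi(h[m/x])=\pi(h)$ for every expression $h$. A μ-subexpression of $m^\circ$ either lies in a copy of $m$, or has the form $\mu y.h$ or $\mu y.(h[m/x])$ for a subexpression $\mu y.h$ of $g$. Hence $m^\circ$ is faithful, so $N$ is saturated. Also $\pi(m^\circ)=\pi(g)=g_x$.

Put $r_m=s_{\pi(m)}$ for $m\in N$. For $m=\mu x.g\in N$ we get

$$m^\circ(r)=\pi(m^\circ)(s)=g_x(s)=s_x=r_m.$$

By Lemma 3, $[\![m]\!]=s_{\pi(m)}$ for every $m\in N$. In particular $[\![E(x,\emptyset)]\!]=s_x$. ∎

We have shown (A) ⇒ (P) ⇒ (T) ⇒ (A) and (T) ⇔ (M), and for $K=\mathbb B$ also (A) ⇒ (C) ⇒ (P). This proves the Theorem.

## 6. Two complements

Neither of these is used in the proof above.

**The choice of repair does not matter.** Call an automaton structure on the closed expressions *admissible* if it satisfies the printed rules of [1] in the following sense: the output equations hold exactly, and the two sides of each derivative equation have equal behaviour. Our structure is admissible, since Lemmas 1 and 3 give $[\![m]\!]=[\![m^\circ]\!]$.

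Let $\beta$ be the behaviour map of any admissible structure. We show that $\beta=[\![-]\!]$. From $o(\beta(0))=0$ and $\partial_a\beta(0)=\beta(0)$ we get $\beta(0)=0$. It follows that $\beta(k)=k$ and $\beta(b)=b$.

Induction on word length, for all closed $t,u$ at once, gives $\beta(t+u)=\beta(t)+\beta(u)$. A second such induction, using (1), gives $\beta(t\times u)=\beta(t)\beta(u)$. So $\beta(t)=t(r)$, where $r_m=\beta(m)$.

Finally, the rule for $\mu$ gives $r_m=\beta(m^\circ)=m^\circ(r)$. Lemma 3 with $N=M$, followed by Lemma 1, gives $\beta=[\![-]\!]$.

**Greibach normal form is a consequence.** Let $K=\mathbb B$. Read a finite polynomial system as the grammar with a rule $x\to a\xi$ for each $\xi\in\partial_ax$, and a rule $x\to\varepsilon$ when $o(x)=1$. These are exactly the grammars in Greibach normal form in the sense of [1].

The equations $L_x=p_x(L)$ say that $L$ solves the system. Lemma 1 therefore gives, for each finite $P\subseteq X^*$,

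$$[\![P]\!]=\{w\in A^*:\xi\Rightarrow^*w\text{ for some }\xi\in P\}.$$

This is the agreement of coalgebraic and derivation semantics proved in [1, §3]. Together with (C) ⇒ (P), it also proves the normal form theorem that [1] assumes.

## References

1. J. Winter, M. M. Bonsangue, J. Rutten. Coalgebraic characterizations of context-free languages. *Logical Methods in Computer Science* 9(3:14), 2013. arXiv:1308.1228.
2. M. M. Bonsangue, J. Rutten, J. Winter. Defining context-free power series coalgebraically. *CMCS*, 2012.
3. J. Winter, M. M. Bonsangue, J. Rutten. Context-free coalgebras. *J. Comput. System Sci.* 81, 2015.
4. W. Wechler. Characterization of rational and algebraic power series. *RAIRO Informatique théorique* 17(1):3–11, 1983.
5. S. A. Greibach. A new normal-form theorem for context-free phrase structure grammars. *J. ACM* 12, 1965.
6. D. J. Rosenkrantz. Matrix equations and normal forms for context-free grammars. *J. ACM* 14, 1967.
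7. A. Ehrenfeucht, G. Rozenberg. An easy proof of Greibach normal form. *Information and Control* 63, 1984.
8. N. Blum, R. Koch. Greibach normal form transformation revisited. *Information and Computation* 150, 1999.
9. S. Milius, L. S. Moss, D. Schwencke. Abstract GSOS rules and a modular treatment of recursive definitions. arXiv:1307.2538, 2013.
10. S. Milius, D. Pattinson, T. Wißmann. A new foundation for finitary corecursion. arXiv:1601.01532, 2016.
11. A. Das, A. De. A proof theory of (ω-)context-free languages, via non-wellfounded proofs. arXiv:2404.16231, 2024.
12. Z. Ésik, H. Leiß. Algebraically complete semirings and Greibach normal form. *Ann. Pure Appl. Logic* 133, 2005.
13. D. J. Rosenkrantz, P. M. Lewis II. Deterministic left corner parsing. *11th Symposium on Switching and Automata Theory*, 1970.
14. A. Opedal, E. Tsipidi, T. Pimentel, R. Cotterell, T. Vieira. An exploration of left-corner transformations. arXiv:2311.16258, 2023.
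15. I. Petre, A. Salomaa. Algebraic systems and pushdown automata. In *Handbook of Weighted Automata*, Springer, 2009.
16. J. Rutten. Behavioural differential equations: a coinductive calculus of streams, automata, and power series. *Theoret. Comput. Sci.* 308, 2003.
17. J. A. Brzozowski. Derivatives of regular expressions. *J. ACM* 11, 1964.
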